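\documentclass[11pt]{amsart}
\usepackage[left=32mm,right=32mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title[Length products and the first Betti number]{Length products of homology bases and the first Betti number}
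\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balacheff, Karam and Parlier extended Minkowski's second theorem to Riemannian $n$-manifolds whose cup product form modulo $2$ has non-zero hyperdeterminant: the geometric mean of the lengths in a suitable homology basis is at most $n\vol^{1/n}$. We prove the bound $12(n+2+\log b)(\vol/b)^{1/n}$, where $b$ is the first $\Z_2$-Betti number. The power of $b$ is optimal in every dimension $n\geq2$. For surfaces the logarithm is optimal too, and the bound proves a conjecture of the same authors. We only assume that the cup product form is semistable, and we show that no length product inequality holds without this assumption.
\end{abstract}

\maketitle

\section{Introduction}

On a flat torus, Minkowski's second theorem provides a homology basis of closed geodesics whose product of lengths is controlled by the volume. Balacheff and Karam \cite{BK16} proved such an inequality for all Riemannian tori. Balacheff, Karam and Parlier \cite{BKP} then found that the first Betti number need not be equal to the dimension.

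To state their result, let $M$ be a manifold of dimension $n$. All manifolds below are closed and connected, and $\log$ is the natural logarithm. Suppose that $b=\dim H_1(M;\Z_2)$ is positive, and consider the symmetric multilinear form
$$
F_M(\beta_1,\ldots,\beta_n)=\beta_1\cup\ldots\cup\beta_n[M]
$$
on $H^1(M;\Z_2)$. According to \cite[Theorem 1.1]{BKP}, if its hyperdeterminant modulo $2$, written $\Det_2F_M$, is non-zero, then every Riemannian metric on $M$ has closed geodesics $\gamma_1,\ldots,\gamma_b$ forming a $\Z_2$-homology basis with
\begin{equation}\label{eq:old}
\prod_{k=1}^b\ell(\gamma_k)\leq n^b\cdot\vol(M)^{b/n}.
\end{equation}
Inserting a later estimate of Avvakumov, Balitskiy, Hubard and Karasev \cite[Theorem 1.18]{ABHK} into the proof replaces $n^b$ by $(n!)^{b/n}$. To our knowledge this is the best general bound so far.

\medskip

In both bounds, the whole volume is charged for each non-zero cup product. Our aim is to show that the volume has to be shared among the $b$ geodesics, however different their lengths may be.

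Call $F_M$ {\it semistable} if for every basis $(\beta_1,\ldots,\beta_b)$ of $H^1(M;\Z_2)$ and all real weights $w_1,\ldots,w_b$ there are indices $i_1,\ldots,i_n$ such that
\begin{equation}\label{eq:ss}
F_M(\beta_{i_1},\ldots,\beta_{i_n})\neq0\quad\text{and}\quad w_{i_1}+\ldots+w_{i_n}\geq\frac nb\,(w_1+\ldots+w_b).
\end{equation}
This holds whenever $\Det_2F_M\neq0$, see Lemma \ref{lem:ss}.

\begin{theorem}\label{th:main}
Let $M$ be a Riemannian $n$-manifold with first $\Z_2$-Betti number $b>0$. If $F_M$ is semistable, in particular if $\Det_2F_M\neq0$, then $M$ has closed geodesics $\gamma_1,\ldots,\gamma_b$ forming a $\Z_2$-homology basis with
$$
\prod_{k=1}^b\ell(\gamma_k)\leq\big(12\,(n+2+\log b)\big)^b\cdot\left(\frac{\vol(M)}{b}\right)^{b/n}.
$$
\end{theorem}

In fixed dimension, the gain on each geodesic is thus of order $b^{1/n}/\log b$. The bound is smaller than $(n!)^{b/n}\vol(M)^{b/n}$ as soon as $b\geq300^n$. For small $b$ the latter remains better, and it also holds for all semistable forms (Remark \ref{rem:small}).

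Connected sums of projective spaces show that the power of $b$ cannot be improved in any dimension $n\geq2$, see Section \ref{sec:sums}. The logarithm is sharp for $n=2$. We do not know whether it is sharp for $n\geq3$.

\medskip

Condition \eqref{eq:ss} is the Hilbert--Mumford criterion. By a theorem of Kempf \cite{Kem78}, which we will not need, it amounts to the non-vanishing of some invariant of $F_M$. So it describes the manifolds for which \eqref{eq:old} is obtained in \cite[Theorem 2.5]{BKP} by means of balanced invariants. Our second result says that this class cannot be enlarged.

\begin{theorem}\label{th:converse}
Let $M$ be a manifold with first $\Z_2$-Betti number $b>0$ such that $F_M$ is not semistable. Then $M$ carries Riemannian metrics of arbitrarily small volume for which any $b$ closed curves forming a $\Z_2$-homology basis have length product at least $1$.
\end{theorem}

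Hence $M$ satisfies a length product inequality, with a constant independent of the metric, if and only if $F_M$ is semistable.

\medskip

Theorem \ref{th:main} also improves the count of closed geodesics in \cite[Corollary 1.4]{BKP} for large $b$. Let $N_M(t)$ be the number of real homology classes that contain a closed geodesic of length at most $t$.

\begin{corollary}\label{cor:count}
If $M$ is as in Theorem \ref{th:main} and $H_1(M;\Z)$ has no $2$-torsion, then
$$
\lim_{t\to\infty}\frac{N_M(t)}{t^b}\geq\frac1{b!}\left(\frac{(b/\vol(M))^{1/n}}{6\,(n+2+\log b)}\right)^b.
$$
\end{corollary}

\medskip

We now turn to surfaces, where $F_M$ is always semistable. The next statement is Conjecture 1.6 of \cite{BKP}, apart from the value $b=1$, for which the right-hand side vanishes.

\begin{corollary}\label{cor:surf}
Every Riemannian surface $S$ with first $\Z_2$-Betti number $b\geq2$ has closed geodesics $\gamma_1,\ldots,\gamma_b$ forming a $\Z_2$-homology basis with
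$$
\prod_{k=1}^b\ell(\gamma_k)\leq(18\log b)^b\cdot\left(\frac{\area(S)}b\right)^{b/2}.
$$
\end{corollary}

A bound of this shape was known under a lower bound on the homological systole, by work of Balacheff, Parlier and Sabourau \cite{BPS12}, see \cite[Proposition 1.8]{BKP}. The hyperbolic surfaces of Buser and Sarnak \cite{BS94} have area $4\pi(g-1)$ and systole at least $\frac43\log g-O(1)$, so only the number $18$ can be improved. We also obtain Conjecture 3.9 of \cite{BKP}, which is proved there for hyperbolic metrics.

\begin{corollary}\label{cor:inter}
Every orientable Riemannian surface $S$ of genus $g\geq1$ has two closed geodesics $\gamma,\gamma'$ with odd intersection number and
$$
\ell(\gamma)\cdot\ell(\gamma')\leq\big(18\log(2g)\big)^2\cdot\frac{\area(S)}{2g}.
$$
\end{corollary}

\medskip

The proof of Theorem \ref{th:main} uses nested, almost minimal hypersurfaces, as in the work of Guth \cite{Gut10} and Papasoglu \cite{Pap20}. The points at the bottom of such a filtration were counted by Alpert \cite{Alp25} in order to bound the simplicial volume, and Zhang \cite{Zha26} recently combined this count with padded partitions at a single scale. We compare the hypersurfaces with the random partitions of Calinescu, Karloff and Rabani \cite{CKR}, whose costs at different scales add up to one harmonic sum, as in the work of Fakcharoenphol, Rao and Talwar \cite{FRT}. What we add is a tree of filtrations, with one branch for each $n$-tuple of scales. All branches are tested at once against partitions centered at no more than $b$ of their own bottom points. For this reason the estimate does not depend on the ratios between the lengths of the geodesics.

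Section \ref{sec:man} contains the proofs of Theorem \ref{th:main} and Corollary \ref{cor:count}. Section \ref{sec:conv} proves Theorem \ref{th:converse}, and Section \ref{sec:surf} deals with surfaces.

\section{Length products for manifolds with a semistable form}\label{sec:man}

Let $M$ be a Riemannian $n$-manifold with distance $d$. We set $H=H_1(M;\Z_2)$ and view $F_M$ as a symmetric tensor in $H^{\otimes n}$. We write $\vol_j$ for the $j$-dimensional Hausdorff measure, so that $\vol_0$ counts points.

\subsection{From cohomology classes to walls}

An {\it arrangement} is a finite family $\cA$ of closed smooth embedded hypersurfaces of $M$, not necessarily connected, such that the conormals of the members through any given point are linearly independent. Its union is denoted by $|\cA|$.

Let $G$ be a finite-dimensional $\Z_2$-vector space. A class $\theta\in H^1(M;G)=\Hom(H,G)$ defines a principal $G$-covering $M_\theta\to M$. A {\it cut} of $\theta$ is a pair $(\cA,\tau)$, where $\cA$ is an arrangement and $\tau$ is a continuous section of $M_\theta$ over $M\setminus|\cA|$. If $x$ lies on exactly one member of $\cA$, the two one-sided limits of $\tau$ at $x$ differ by an element $J(x)\in G$. The {\it wall} $W$ of the cut is the set of such points with $J(x)\neq0$. It is a disjoint union of open subsets of the members of $\cA$.

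The sum of the jumps $J$ along a generic loop $c$ is $\theta[c]$. So for every linear form $\beta$ on $G$, the closure of $\{\beta\circ J=1\}$ is a cycle modulo $2$ which is Poincar\'e dual to $\beta\circ\theta$.

Now take cuts $(\cA_j,\tau_j)$ of classes $\theta_j\in H^1(M;G_j)$, $j=1,\ldots,n$, such that $\cA_1\sqcup\ldots\sqcup\cA_n$ is an arrangement. A point common to all the $|\cA_j|$ lies on exactly one member of each $\cA_j$, and these members are transverse there. Since cup product is dual to transverse intersection, evaluation on linear forms $\beta_1,\ldots,\beta_n$ gives
\begin{equation}\label{eq:cup}
(\theta_1\otimes\ldots\otimes\theta_n)(F_M)=\sum_{z\in W_1\cap\ldots\cap W_n}J_1(z)\otimes\ldots\otimes J_n(z).
\end{equation}

We also need Gromov's curve factoring lemma, see \cite{Gut10}.

\begin{lemma}\label{lem:ball}
If $\theta$ vanishes on all loops of length less than $r$, then $M_\theta$ has a continuous section over every open ball $B(q,r/2)$.
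\end{lemma}

\begin{proof}
A piecewise smooth loop in this ball stays in $B(q,r/2-\eta)$ for some $\eta>0$. Divide it into arcs of length less than $\eta$ and join their endpoints to $q$ by minimizing geodesics. This writes the loop as a sum of loops of length less than $r$, so the monodromy over the ball is trivial.
\end{proof}

\subsection{From walls to a decomposition of the cup product}

The following proposition is the geometric part of the proof. It makes no assumption on $F_M$.

\begin{proposition}\label{prop:key}
Let $\cR$ be a finite set of positive numbers such that $r'\geq2r$ whenever $r<r'$ belong to $\cR$. For each $r\in\cR$, let $\theta_r\in H^1(M;G_r)$ vanish on all loops of length less than $r$. Fix an integer $N\geq1$ and $\eps>0$, and set
$$
D=4\,(n+2+\log N).
$$
Then to each non-decreasing $n$-tuple $\br=(r_1,\ldots,r_n)$ of elements of $\cR$ one can associate a finite set $Z(\br)\subset M$, and non-zero vectors $u_j(\br,z)\in G_{r_j}$ for $z\in Z(\br)$ and $1\leq j\leq n$, with the following properties.
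\begin{enumerate}
\item[(a)] For every $\br$,
$$
(\theta_{r_1}\otimes\ldots\otimes\theta_{r_n})(F_M)=\sum_{z\in Z(\br)}u_1(\br,z)\otimes\ldots\otimes u_n(\br,z).
$$
\item[(b)] For every set $Q\subset M$ of at most $N$ points,
$$
\sum_{\br}r_1\cdots r_n\cdot\#\big(Z(\br)\cap Q\big)\leq D^n\vol(M)+\eps.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: a tree of almost minimal walls.} Fix $\delta>0$. For $0\leq j\leq n$, a {\it $j$-tail} is a non-decreasing sequence $\bs=(r_{j+1},\ldots,r_n)$ in $\cR$. The only $n$-tail is empty, and we set $r_{n+1}=\infty$. By downward induction on $j$ we attach to each $j$-tail an arrangement $\cB(\bs)$ and a $j$-dimensional submanifold $Z(\bs)$ of finite volume, not necessarily closed. We start with $\cB(\emptyset)=\emptyset$ and $Z(\emptyset)=M$.

Let $\bs$ be a $j$-tail with $j\geq1$, and let $r\in\cR$ with $r\leq r_{j+1}$. Say that a cut $(\cA,\tau)$ of $\theta_r$ is {\it admissible} if $\cA\sqcup\cB(\bs)$ is an arrangement. Such cuts exist: take for $\cA$ the boundaries of a generic finite cover of $M$ by small balls. Choose an admissible cut whose wall $W$ minimizes $\vol_{j-1}(Z(\bs)\cap W)$ up to an additive error $\delta$, and put
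$$
\cB(r,\bs)=\cA\sqcup\cB(\bs),\qquad Z(r,\bs)=Z(\bs)\cap W.
$$
Thus $Z(r,\bs)$ is a disjoint union of open subsets of finitely many compact $(j-1)$-dimensional submanifolds, as required.

For a $0$-tail $\br$, the set $Z(\br)$ is the intersection of $n$ walls. Taking for $u_j(\br,z)$ their jumps, (a) follows from \eqref{eq:cup}. It remains to prove (b) when $\delta$ is small.

\medskip

{\it Step 2: distance functions.} Fix a non-empty set $Q$ of at most $N$ points. Put
$$
t_j=\frac{j+1}{4(n+1)}\quad(0\leq j\leq n),
$$
so that $t_j\leq2t_{j-1}$ and $t_n=1/4$. For each $q\in Q$ choose a smooth function $f_q$ on $M$ with
$$
|\nabla f_q|\leq1,\qquad d(q,\cdot)<f_q<d(q,\cdot)+t_0\min\cR.
$$
For $0<\rho<\rho'$, let $\cN(\rho,\rho')$ be the family of the level sets $\{f_q=\rho\}$ and $\{f_q=\rho'\}$, $q\in Q$. We may assume that for almost every $(\rho,\rho')$, the family $\cN(\rho,\rho')\sqcup\cB(\bs)$ is an arrangement for all tails $\bs$.

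To see this, replace each $f_q$ by $f_q+c_q$ with $c_q$ small. It suffices that for all $Q'\subset Q$ and all choices $\rho_q\in\{\rho,\rho'\}$, the vector $(\rho_q-c_q)_{q\in Q'}$ be a regular value of $(f_q)_{q\in Q'}$ on $M$ and on every intersection of members of a $\cB(\bs)$. For fixed $(\rho,\rho')$ this holds for almost every $(c_q)$ by Sard's theorem, and we conclude by Fubini's theorem.

Set $f=\min_qf_q$. For a $j$-tail $\bs$ define
$$
Z^*(\bs)=Z(\bs)\cap\{f<t_jr_{j+1}\},\qquad m(\bs)=\vol_j\big(Z^*(\bs)\big).
$$
Then $m(\emptyset)=\vol(M)$. Since $f<t_0\min\cR$ on $Q$, we have $m(\br)\geq\#(Z(\br)\cap Q)$ for every $0$-tail $\br$. We claim that for every $j$-tail $\bs$ with $j\geq1$,
\begin{equation}\label{eq:step}
\sum_{r\in\cR,\ r\leq r_{j+1}}r\cdot m(r,\bs)\leq D\cdot m(\bs)+\delta\sum_{r\in\cR}r.
\end{equation}

\medskip

{\it Step 3: a random competitor.} Fix $\bs$ and $r\leq r_{j+1}$. Write $Z=Z(\bs)$ and $Z^*=Z^*(\bs)$, and let $(\cA,\tau)$ be the cut chosen for $(r,\bs)$, with wall $W$. Pick independently and uniformly
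$$
\rho\in I_r=(t_{j-1}r,\,t_jr),\qquad\rho'\in I'_r=(r/4,\,r/2),
$$
and a total order $\prec$ on $Q$. For $q\in Q$ define
\begin{align*}
U_q&=\{f<\rho,\ f_q<\rho',\ f_p>\rho'\text{ for all }p\prec q\},\\
X_q&=\{f<\rho,\ f_q=\rho',\ f_p>\rho'\text{ for all }p\prec q\}.
\end{align*}
These sets partition $\{f<\rho\}$: as $\rho<\rho'$, for each point $x$ of this set there is a first $q$ with $f_q(x)\leq\rho'$. Each $U_q$ is open and contained in $B(q,r/2)$. By Lemma \ref{lem:ball}, the covering $M_{\theta_r}$ has a continuous section $\tau_q$ over it.

Let $\cA'=\cA\sqcup\cN(\rho,\rho')$. On $M\setminus|\cA'|$, define $\tau'=\tau_q$ in $U_q$ and $\tau'=\tau$ in $\{f>\rho\}$. Almost surely $(\cA',\tau')$ is an admissible cut of $\theta_r$. Its wall does not meet the sets $U_q$, and is contained in
$$
\big(W\cap\{f>\rho\}\big)\ \cup\ \{f=\rho\}\ \cup\ \bigcup_qX_q.
$$
Use the almost minimality of $W$ and cancel the part of $Z\cap W$ lying in $\{f>\rho\}$. Since $t_{j-1}r<\rho<t_jr_{j+1}$, we obtain
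\begin{equation}\label{eq:comp}
\begin{split}
m(r,\bs)&\leq\vol_{j-1}\big(Z\cap W\cap\{f\leq\rho\}\big)\\
&\leq\vol_{j-1}\big(Z^*\cap\{f=\rho\}\big)+\sum_q\vol_{j-1}(Z^*\cap X_q)+\delta.
\end{split}
\end{equation}

We now take expectations. The function $f$ is $1$-Lipschitz and $I_r$ has length $r/(4n+4)$. By the coarea inequality on $Z^*$, the first term on the last line has expectation at most
$$
\frac{4(n+1)}r\,\vol_j\big(Z^*\cap\{f\in I_r\}\big).
$$
For the other terms, set
$$
\nu_q(x)=\#\{p\in Q\mid f_p(x)\leq f_q(x)\}.
$$
A point $x$ with $f_q(x)=\rho'$ can belong to $X_q$ only if $q$ comes first among these $\nu_q(x)$ points. This has probability $1/\nu_q(x)$. Averaging first over $\prec$ and then over $\rho'$, the coarea inequality for $f_q$ bounds the expectation of $\vol_{j-1}(Z^*\cap X_q)$ by
$$
\frac4r\int_{Z^*\cap\{f_q\in I'_r\}}\frac{d\vol_j}{\nu_q}.
$$

\medskip

{\it Step 4: summing over the scales.} Distinct elements of $\cR$ differ by a factor of at least $2$. So the intervals $I_r$ are pairwise disjoint, and so are the intervals $I'_r$. Moreover $Z^*$, $f$, $f_q$ and $\nu_q$ do not depend on $r$. Multiplying the expectation of \eqref{eq:comp} by $r$ and summing, we get
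$$
\sum_{r\leq r_{j+1}}r\cdot m(r,\bs)\leq4(n+1)\,m(\bs)+4\int_{Z^*}\sum_{q\in Q}\frac1{\nu_q}\,d\vol_j+\delta\sum_{r\in\cR}r.
$$
If $Q$ is listed by non-decreasing values of $f_q(x)$, its $i$-th element has $\nu_q(x)\geq i$. Hence $\sum_q1/\nu_q\leq1+\log N$ everywhere, and \eqref{eq:step} follows.

Finally let $A_j$ be the sum of $r_{j+1}\cdots r_n\cdot m(\bs)$ over all $j$-tails, with $A_n=\vol(M)$. By \eqref{eq:step} we have $A_{j-1}\leq DA_j+C\delta$, where $C$ depends only on $\cR$ and $n$. Thus $A_0\leq D^n\vol(M)+\eps$ if $\delta$ is small enough in terms of $\cR$, $n$, $N$ and $\eps$. This choice does not involve $Q$, and $A_0$ is at least the sum in (b).
\end{proof}

\begin{remark}
Suppose that $F_M\neq0$. Let $R$ be its tensor rank, and let $s$ be the least length of a $\Z_2$-homologically non-trivial loop. Apply the proposition with $\cR=\{s\}$, $\theta_s=\mathrm{id}_H$ and $N=R$. The set $Z(\br)$ has at least $R$ points by (a), so (b) gives
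$$
R\cdot s^n\leq\big(4\,(n+2+\log R)\big)^n\vol(M).
$$
For surfaces $R=b$, and we recover Gromov's logarithmic bound on the homological systole \cite{Gro96}.
\end{remark}

\subsection{Semistable forms}

\begin{lemma}\label{lem:ss}
The form $F_M$ is semistable if $\Det_2F_M\neq0$. It is also semistable if $n\leq2$ and $b>0$.
\end{lemma}

\begin{proof}
By \cite[Section 2.2]{BKP}, $\Det_2F_M$ is computed in every basis by the same polynomial in the entries $F_M(\beta_{i_1},\ldots,\beta_{i_n})$. Each monomial is a product of a fixed number $q$ of entries, in which every index occurs exactly $qn/b$ times. Given a basis and weights, choose a monomial that does not vanish. The sums $w_{i_1}+\ldots+w_{i_n}$ attached to its $q$ entries have average $\frac nb\sum_kw_k$, so one of these entries satisfies \eqref{eq:ss}.

For $n=2$, the form is non-degenerate by Poincar\'e duality and the same argument applies to its determinant. For $n=1$, the manifold is a circle and \eqref{eq:ss} is clear.
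\end{proof}

\subsection{From the decomposition to a length product inequality}

Choose $\gamma_1,\ldots,\gamma_b$ successively, $\gamma_k$ being a shortest loop whose class $x_k\in H$ is not in the span of $x_1,\ldots,x_{k-1}$. These are closed geodesics, of lengths $\lambda_1\leq\ldots\leq\lambda_b$. By construction,
\begin{equation}\label{eq:short}
\text{the class of a loop of length less than $r$ lies in }\operatorname{span}\{x_k\mid\lambda_k<r\}.
\end{equation}
For $u\in H\setminus\{0\}$, let $|u|$ be the largest $\lambda_k$ such that $x_k$ occurs in $u$. Every basis $(y_1,\ldots,y_b)$ of $H$ satisfies
\begin{equation}\label{eq:det}
\prod_k|y_k|\geq\prod_k\lambda_k,
\end{equation}
because a non-zero term in its determinant gives a permutation $\sigma$ such that $x_{\sigma(k)}$ occurs in $y_k$ for all $k$.

\begin{lemma}\label{lem:alg}
Let $(u_{a,1},\ldots,u_{a,n})_{a\in A}$ be a finite family of $n$-tuples of non-zero vectors of $H$, and set $c_a=|u_{a,1}|\cdots|u_{a,n}|$. Let $T>0$ and assume that
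\begin{enumerate}
\item[(i)] $F_M$ is semistable and is a sum of tensors $u_{a,\sigma(1)}\otimes\ldots\otimes u_{a,\sigma(n)}$, with $a\in A$ and $\sigma$ a permutation;
\item[(ii)] $\sum_{a\in A'}c_a\leq T$ for every $A'\subset A$ with at most $b$ elements.
\end{enumerate}
Then $\prod_k\lambda_k\leq e^{b/e}\,(T/b)^{b/n}$.
\end{lemma}

\begin{proof}
Put $t=T/b$ and $A^+=\{a\mid c_a>t\}$. By (ii), $A^+$ has fewer than $b$ elements, and therefore $\sum_{a\in A^+}c_a\leq T$. Since $\log y\leq y/e$ for $y>0$,
\begin{equation}\label{eq:loss}
\prod_{a\in A^+}\frac{c_a}t\leq\exp\Big(\frac T{et}\Big)=e^{b/e}.
\end{equation}

Form a list of weighted vectors. It contains every non-zero $u\in H$ with weight $|u|$. For each $a\in A^+$, it also contains an extra copy of $u_{a,1}$ with the smaller weight $|u_{a,1}|\,t/c_a$. Run through the list by non-decreasing weight, and keep a vector when it is independent of those already kept. This produces a basis $y_1,\ldots,y_b$ with weights $\mu_1,\ldots,\mu_b$. Each extra copy is kept at most once, so \eqref{eq:det} and \eqref{eq:loss} give
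$$
\prod_k\mu_k\geq e^{-b/e}\prod_k|y_k|\geq e^{-b/e}\prod_k\lambda_k.
$$

On the other hand, a vector listed with weight $\mu$ is a combination of those $y_k$ with $\mu_k\leq\mu$. For every $a\in A$, the vectors $u_{a,1},\ldots,u_{a,n}$ appear in the list with weights whose product is at most $t$. By (i), the expansion of $F_M$ in the basis $(y_k)$ therefore involves only terms $y_{i_1}\otimes\ldots\otimes y_{i_n}$ with $\mu_{i_1}\cdots\mu_{i_n}\leq t$. Applying \eqref{eq:ss} to the dual basis with $w_k=\log\mu_k$, we find $\prod_k\mu_k\leq t^{b/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\cR$ be the set of numbers $r=2^i$, $i\in\Z$, such that $[r,2r)$ contains some $\lambda_k$. Let $G_r$ be the span of the $x_k$ with $\lambda_k\in[r,2r)$. Then $H=\bigoplus_rG_r$, and we let $\theta_r:H\to G_r$ be the projection. By \eqref{eq:short}, $\theta_r$ vanishes on loops of length less than $r$.

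Apply Proposition \ref{prop:key} with $N=b$. Let $A$ be the set of pairs $a=(\br,z)$ with $z\in Z(\br)$, and put $u_{a,j}=u_j(\br,z)$. We have
$$
F_M=\sum_{(r_1,\ldots,r_n)\in\cR^n}(\theta_{r_1}\otimes\ldots\otimes\theta_{r_n})(F_M).
$$
As $F_M$ is symmetric, each summand is obtained from one with $r_1\leq\ldots\leq r_n$ by permuting the tensor factors. So (a) gives condition (i) of Lemma \ref{lem:alg}.

Next, $c_a\leq2^nr_1\cdots r_n$ for $a=(\br,z)$. Given at most $b$ elements of $A$, apply (b) to the set $Q$ of their points $z$. This gives condition (ii) with $T=2^n(D^n\vol(M)+\eps)$, where $D=4(n+2+\log b)$. Letting $\eps\to0$ in the conclusion of the lemma, we obtain
$$
\prod_{k=1}^b\lambda_k\leq\big(2e^{1/e}D\big)^b\left(\frac{\vol(M)}b\right)^{b/n}.
$$
The theorem follows since $8e^{1/e}<12$.
\end{proof}

\begin{remark}\label{rem:small}
For $\alpha\neq0$ in $H^1(M;\Z_2)$, let $L(\alpha)$ be the least length of a loop on which $\alpha$ is non-zero. By \cite[Theorem 1.18]{ABHK}, the product of the lengths $L$ of $n$ classes with non-zero cup product is at most $n!\vol(M)$. The basis $(\alpha_k)$ dual to $(x_k)$ has $L(\alpha_k)=\lambda_k$. So \eqref{eq:ss} with $w_k=\log\lambda_k$ shows that the same geodesics satisfy $\prod_k\lambda_k\leq(n!\vol(M))^{b/n}$. This is the argument of \cite{BKP}.
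\end{remark}

\subsection{Connected sums of projective spaces}\label{sec:sums}

Let $M$ be the connected sum of $b$ copies of $\R P^n$, with $n\geq2$. In the natural basis $(v_i)$ of $H$ we have $F_M=\sum_iv_i^{\otimes n}$. For $n,b\geq3$ the hyperdeterminant of this tensor vanishes, because all its partial derivatives are zero at the point $(v_1^*,v_2^*,v_3^*,\ldots,v_3^*)$. Theorem \ref{th:main} nevertheless applies.

\begin{proposition}
The form $F_M$ is semistable. Moreover there is a constant $c_n>0$, independent of $b$, and a metric on $M$ for which every $\Z_2$-homology basis has length product at least $c_n^b(\vol(M)/b)^{b/n}$.
\end{proposition}

\begin{proof}
We use a leading term argument of the kind familiar from the study of slice rank. Take a basis $(\beta_k)$ with weights $w_1\geq\ldots\geq w_b$. By Gaussian elimination, we can add to each $\beta_k$ a combination of $\beta_1,\ldots,\beta_{k-1}$ so as to get classes $\beta'_k$ for which the indices $\min\{i\mid\beta'_k(v_i)\neq0\}$ are pairwise distinct. In the same way we get classes $\beta''_k$ for which the indices $\max\{i\mid\beta''_k(v_i)\neq0\}$ are pairwise distinct.

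Given $i$, let $\beta'_k$ have minimal index $i$ and let $\beta''_l$ have maximal index $i$. Then $F_M(\beta'_k,\ldots,\beta'_k,\beta''_l)=1$. Expanding, we find a non-zero entry in the basis $(\beta_k)$ whose weights sum to at least $(n-1)w_k+w_l$. As $i$ varies, $k$ and $l$ each take every value once. Averaging over $i$ proves \eqref{eq:ss}.

For the metric, remove two balls from $\R P^n$ and fix a metric on the rest which is the same product near both boundary spheres. Glue $b$ copies in a chain and cap the two ends. The volume is at most a constant times $b$. The $b$ maps $M\to\R P^n$ collapsing all summands but one can be taken Lipschitz with a constant independent of $b$. Every $\Z_2$-homologically non-trivial loop stays non-trivial under one of them, so its length is bounded below independently of $b$.
\end{proof}

\subsection{The asymptotic number of closed geodesics}

\begin{proof}[Proof of Corollary \ref{cor:count}]
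In the absence of $2$-torsion, the first real Betti number is $b$ and a $\Z_2$-homology basis is also a real one. It is shown in \cite[Section 2.6]{BKP} that $N_M(t)/t^b$ converges to the volume of the unit ball of the stable norm, and that this volume is at least $2^b/(b!\prod_k\ell(\gamma_k))$ for any real homology basis of closed geodesics. Apply this to the basis of Theorem \ref{th:main}.
\end{proof}

\section{Length products for manifolds with an unstable form}\label{sec:conv}

This section proves Theorem \ref{th:converse}. The strategy is to compress a classifying map into a smaller complex and pull back a metric. It goes back to Babenko's converse to the systolic inequality \cite{Bab92}, see also \cite{Bru08}.

Assume that $F_M$ is not semistable. Then $n\geq3$ by Lemma \ref{lem:ss}. Take a basis and weights violating \eqref{eq:ss}. After subtracting the mean weight and reordering, we have $w_1\leq\ldots\leq w_b$ and $\sum_iw_i=0$, and for every multi-index $a$ with $a_1+\ldots+a_b=n$,
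\begin{equation}\label{eq:neg}
\beta_1^{a_1}\cup\ldots\cup\beta_b^{a_b}[M]\neq0\quad\Longrightarrow\quad w(a):=\sum_ia_iw_i<0.
\end{equation}

Give $K=(\R P^\infty)^b$ its product cell structure, with cells $e_a=e_{a_1}\times\ldots\times e_{a_b}$. Let $K'$ be the union of the $(n-1)$-skeleton and of the $n$-cells with $w(a)<0$. Let $\phi:M\to K$ be a map whose $i$-th component classifies $\beta_i$. It induces a surjection from $\pi_1M$ onto $\Gamma=\pi_1K=\Z_2^b$. The orientation character of $M$ factors through $\Gamma$, so it defines a local system $\cO$ on $K$ with fiber $\Z$. The twisted fundamental class of $M$ then gives a class $\phi_*[M]\in H_n(K;\cO)$.

\subsection{Compressing the classifying map}

\begin{lemma}\label{lem:hom}
The image of $\phi_*[M]$ in $H_n(K,K';\cO)$ is zero.
\end{lemma}

\begin{proof}
The cellular chain complex of $K$ with coefficients in $\cO$ is the tensor product of those of the $b$ factors. In a factor where $\cO$ is trivial, $\partial e_m=2e_{m-1}$ for even $m\geq2$. In a factor where it is twisted, $\partial e_m=2e_{m-1}$ for odd $m$. All other boundaries vanish. So $\partial=2\Delta$ for a differential $\Delta$, on each factor and on the product.

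On the $i$-th factor, set $h_ie_{m-1}=e_m$ if $\Delta e_m=e_{m-1}$, and $h_ie_{m-1}=0$ otherwise. Then $\Delta h_i+h_i\Delta=1-p_i$, where $p_i$ is the projection onto $\Z e_0$ in the trivial case and $p_i=0$ in the twisted case. The operator
$$
h=\sum_{i=1}^bp_1\otimes\ldots\otimes p_{i-1}\otimes h_i\otimes1\otimes\ldots\otimes1
$$
satisfies $\Delta h+h\Delta=1-p_1\otimes\ldots\otimes p_b$, which is the identity in positive degrees.

The $i$-th term of $he_a$ is zero unless $a_1=\ldots=a_{i-1}=0$, and it raises $a_i$ by one. Applying $\Delta$ afterwards lowers some coordinate $j\geq i$ by one. In total $w(a)$ changes by $w_i-w_j\leq0$. Hence $\Delta h$ sends $n$-chains of $K'$ to $n$-chains of $K'$.

Let $z$ be a cellular cycle representing $\phi_*[M]$. Its coefficient on $e_a$ is congruent modulo $2$ to $\beta_1^{a_1}\cup\ldots\cup\beta_b^{a_b}[M]$. By \eqref{eq:neg}, $z=y+2y'$ with $y$ a chain of $K'$. The chain groups are torsion free, so $\Delta z=0$, and
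$$
z=\Delta hz=\Delta hy+\partial(hy').
$$
Thus $z$ is homologous to a cycle of $K'$.
\end{proof}

\begin{lemma}\label{lem:compress}
The map $\phi$ is homotopic to a map with values in $K'$.
\end{lemma}

\begin{proof}
Triangulate $M$ and make $\phi$ cellular, so that it sends the $(n-1)$-skeleton into $K'$. The pair $(K,K')$ is $(n-1)$-connected, and $\pi_1K'=\Gamma$ because $n\geq3$. The only obstruction to deforming $\phi$ into $K'$ lies in $H^n(M;\phi^*\Pi)$, where $\Pi=\pi_n(K,K')$. It is represented by the cochain assigning to each $n$-simplex the class of the restriction of $\phi$ to it. By the relative Hurewicz theorem for the universal covers, $\Pi=H_n(\widetilde K,\widetilde K')$.

We have isomorphisms
$$
H^n(M;\phi^*\Pi)\cong H_0\big(M;\phi^*(\Pi\otimes\cO)\big)\cong\Pi\otimes_{\Z\Gamma}\cO\cong H_n(K,K';\cO).
$$
The first is Poincar\'e duality. The second holds because $\pi_1M\to\Gamma$ is onto. The third holds because $(\widetilde K,\widetilde K')$ has no relative cells of dimension less than $n$. The composite evaluates a cochain on the twisted fundamental cycle, so it sends the obstruction to the image of $\phi_*[M]$. This image vanishes by Lemma \ref{lem:hom}.
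\end{proof}

\subsection{Metrics of small volume}

\begin{proof}[Proof of Theorem \ref{th:converse}]
The complex $K'$ is a finite union of products of coordinate projective subspaces of $P=(\R P^n)^b$. It is therefore a subcomplex of a smooth triangulation of $P$. By Lemma \ref{lem:compress} and simplicial approximation, we may assume that $\phi:M\to K'\subset P$ is Lipschitz.

For $t\geq1$, let $g_t$ be the product metric on $P$ whose $i$-th factor is round of radius $t^{w_i}$. Let $V(t)$ be the integral over $M$ of the $n$-dimensional Jacobian of $\phi$ with respect to $g_t$. The $n$-dimensional volume element of an $n$-cell $e_a$ scales by $t^{w(a)}$, and the $(n-1)$-skeleton has measure zero. So the area formula gives
$$
V(t)=\sum_aC_a\,t^{w(a)},
$$
where the sum is over the $n$-cells of $K'$ and the constants $C_a$ are finite. In particular $V(t)\to0$ as $t\to\infty$.

Fix $t$. Mollification gives uniformly Lipschitz smooth maps $M\to P$ which converge uniformly to $\phi$ and whose differentials converge almost everywhere. Hence there is a smooth map $\psi$ homotopic to $\phi$ whose Jacobian has integral less than $V(t)+1/t$. If $g$ is any Riemannian metric on $M$ and $\eta>0$ is small, the Riemannian metric $\psi^*g_t+\eta g$ has volume less than $V(t)+1/t$.

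For this metric, a loop on which $\beta_i$ is non-zero has length at least $\pi t^{w_i}$, since its image in the $i$-th factor of $P$ is not contractible. Any $\Z_2$-homology basis can be ordered so that $\beta_i[\gamma_i]\neq0$ for all $i$, as the matrix $(\beta_i[\gamma_j])$ has non-zero determinant. Its length product is then at least $\pi^bt^{w_1+\ldots+w_b}=\pi^b\geq1$. Letting $t\to\infty$ finishes the proof.
\end{proof}

\section{Length products for surfaces}\label{sec:surf}

\subsection{Homology bases}

\begin{proof}[Proof of Corollary \ref{cor:surf}]
By Lemma \ref{lem:ss}, Theorem \ref{th:main} applies to $S$. Together with Remark \ref{rem:small}, it yields a basis with
$$
\Big(\prod_{k=1}^b\ell(\gamma_k)\Big)^{1/b}\leq\min\big\{12(4+\log b),\ \sqrt{2b}\big\}\cdot\left(\frac{\area(S)}b\right)^{1/2}.
$$
If $b\geq e^8$, then $12(4+\log b)\leq18\log b$. On the interval $[2,e^8]$, the function $\sqrt{2b}/\log b$ first decreases and then increases, and it is less than $10$ at both endpoints. So the minimum is always at most $18\log b$.
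\end{proof}

\subsection{Two intersecting geodesics}

\begin{proof}[Proof of Corollary \ref{cor:inter}]
We argue as in \cite[Section 3.4]{BKP}. Take the basis $\gamma_1,\ldots,\gamma_{2g}$ of Corollary \ref{cor:surf}. Its intersection matrix modulo $2$ has non-zero determinant, so there is a permutation $\sigma$ such that $\gamma_k$ and $\gamma_{\sigma(k)}$ have odd intersection number for every $k$. Then
$$
\min_k\ \ell(\gamma_k)\,\ell(\gamma_{\sigma(k)})\leq\Big(\prod_{k=1}^{2g}\ell(\gamma_k)\Big)^{1/g}\leq\big(18\log(2g)\big)^2\cdot\frac{\area(S)}{2g}.\qedhere
$$
\end{proof}

\end{document}
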